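\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\V}{{\cal V}}
\newcommand{\M}{\mathsf M}
\newcommand{\Hv}{H_{\rm vev}}
\newcommand{\Mat}{{\rm Mat}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Non-Abelian Vortices for All Gauge Groups and All Windings\\[2mm]
-- existence, topology and a K\"ahler quotient}\\[10mm]
{\bf ABSTRACT}\\[4mm]
\parbox{13cm}{\hspace{5mm}
Three results on non-Abelian BPS vortices are presented. The first is a proof that the moduli-matrix construction is complete. For any compact connected gauge group, any matter representation and any vacuum which breaks the gauge group to a finite group, each admissible moduli matrix gives exactly one vortex, and there are no others. This covers the $SO$ and $USp$ models, which the known existence theorem excludes. The second concerns the full moduli space of the $G'\times U(1)$ theories at arbitrary winding. We show that it is smooth and find its components, its Betti numbers and the exact range in which they agree with those of the loop group. For $E_6$ and $E_7$ the sector of minimal winding turns out to contain no BPS vortex. Third, we give a K\"ahler quotient for the $SO$ and $USp$ vortices of every winding.}
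\end{center}

\section{Introduction}

Non-Abelian vortices have been studied for more than twenty years. The $U(N)$ theory is by now well understood, but basic questions have remained open for the other gauge groups. The plan of this paper is: (i) a short review of the moduli matrix; (ii) the solution of the master equation for general gauge groups; (iii) the moduli space of the $G'\times U(1)$ models at all windings; (iv) a K\"ahler quotient for $SO$ and $USp$; and (v) some consequences for the dual group.

The interest of these solitons lies in their internal orientation \cite{HT,ABEKY}. A monopole at the end of a vortex may inherit it, and one hopes to see in this way how the Goddard--Nuyts--Olive (GNO) dual group \cite{GNO} acts in a confining vacuum. With this motivation Eto et al.\ \cite{General} extended the construction to $G'\times U(1)$, as reviewed by Konishi \cite{Konishi}. They {\it assumed} that the master equation has a unique solution, and obtained the dimension of the moduli space from an index. The space itself was worked out for $k=1,2$ in the $SO(2M)$ and $USp(2M)$ theories, and for $k=1$ in the $SO(2M+1)$ theory \cite{SOUSp}.

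Two later developments are closest to our work. First, Venugopalan and Woodward \cite{VW} extended Taubes' classification \cite{Taubes} to non-Abelian vortices on the plane. They require a proper moment map, and that the gauge group be broken to a finite group in {\it every} vacuum. The $SO$ and $USp$ models fail this test: a squark VEV of rank one, for example, leaves $SO(N-1)$ unbroken. There are also existence theorems for diagonal Ans\"atze \cite{LinYang}, and a uniqueness argument for quiver theories in Ref.~\cite{FNO}, where general existence is described as open. We shall need an assumption only on the one vacuum approached at infinity.

Second, vortex moduli have been related to the affine Grassmannian. Baptista \cite{Baptista} did this for $U(N)$. Hilburn, Kamnitzer and Weekes \cite{HKW} showed, for general groups, that the space of holomorphic data (based quasimaps) has the homology of a compact subvariety of the affine Grassmannian. We use their contraction in Sec.~\ref{top}. What we add on this side is the smoothness, the explicit topology for all groups and windings, and the quotient construction.

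\section{Vortices and moduli matrices}

Let $G$ be a compact connected matrix group, and let the scalar field $H$ take values in a unitary representation $\mathbb V$. Write $\g$ for the real span of the Hermitian generators $t^I$. The couplings $e_I>0$ are constant on each simple factor, and the Fayet--Iliopoulos parameters $\xi^I$ belong to the center. With $\D_i=\partial_i+iA_i$, $\bar\D=(\D_1+i\D_2)/2$ and $z=x^1+ix^2=re^{i\theta}$, the BPS equations are
\be
\bar\D H=0,\qquad F_{12}=\mu(H)\equiv\sum_I e_I^2\,(H^\dagger t^IH-\xi^I)\,t^I . \label{BPS}
\ee
Fix a vacuum, $\mu(\Hv)=0$, whose stabilizer $\Gamma\subset G$ is finite. By a {\it vortex} we mean a smooth solution on the plane such that the distance from $H(z)$ to the orbit $G\Hv$ tends to zero as $r\to\infty$.

Holomorphic $G^\C$-bundles on $\C$ are trivial \cite{Grauert}. Every solution of the first equation therefore has the form
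\be
H=S^{-1}H_0(z),\qquad \bar A=-iS^{-1}\bar\partial S,\qquad S(z,\bar z)\in G^\C,
\ee
with $H_0$ entire. The {\it moduli matrix} $H_0$ \cite{Moduli} is defined up to the $V$-equivalence $H_0\sim V(z)H_0$, where $V$ is entire with values in $G^\C$. The second equation, written for $SS^\dagger$, is the master equation.

Call an entire $H_0$ {\it admissible} if for large $r$
\be
H_0(z)=z^\lambda\,h(w),\qquad w=z^{-1/l},\qquad h(0)\in G^\C\Hv . \label{adm}
\ee
Here $l$ is a positive integer, $\lambda$ lies in the Cartan subalgebra with $e^{2\pi il\lambda}=1$, and $h$ is holomorphic near $w=0$. Such an $H_0$ is a polynomial. Values $l>1$ are needed only in orbifold vacua, such as those which support fractional vortices \cite{Fractional}. Our first result is the following.

\medskip\noindent{\bf (A)} {\it For any $G$, $\mathbb V$ and couplings, and any vacuum with finite $\Gamma$, the vortices modulo gauge transformations are in one-to-one correspondence with the admissible moduli matrices modulo $V$-equivalence. All of them have finite tension.}

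\section{The master equation for general gauge groups}

The idea is to start from an approximate solution and to remove its error at a constant rate. The distance travelled in $G^\C/G$ turns out to be controlled by a single {\it Abelian} vortex inequality. Applying the maximum principle to this distance is a method due to Donaldson \cite{Donaldson}.

\subsection{Complex gauge transformations and uniqueness}

Give $\g$ the invariant scalar product $(\sigma,\tau)=\sum_I\sigma^I\tau^I/e_I^2$, and let
\[ \E=\mu(H)-F_{12} \]
be the error of a configuration. A complex gauge transformation acts by $H\to gH$, $\bar\D\to g\bar\D g^{-1}$, and preserves $\bar\D H=0$. Along a path $\dot g=\sigma g$ with $\sigma\in\g$ one finds $\dot H=\sigma H$, $\dot A_1=-\D_2\sigma$ and $\dot A_2=\D_1\sigma$. Hence
\be
\dot\E=L\sigma\equiv-\D_i\D_i\sigma+\M_H\sigma,\qquad (\M_H\sigma,\tau)=H^\dagger\{\sigma,\tau\}H . \label{var}
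\ee
In particular $(\M_H\sigma,\sigma)=2|\sigma H|^2$.

For $\eta=\sigma+i\tau\in\g^\C$ we have $|\eta\Hv|^2=|\sigma\Hv|^2+|\tau\Hv|^2$. The cross term $\Hv^\dagger i[\sigma,\tau]\Hv$ vanishes because $\mu(\Hv)=0$ and $\xi$ is central. Since $\Gamma$ is finite, there are $m>0$ and a $G$-invariant neighborhood $\cal U$ of $G\Hv$ with
\be |\eta H|\ge m|\eta|\qquad(\eta\in\g^\C,\ H\in{\cal U}). \label{gap}\ee

Choose $\kappa$ such that every $\sigma\in\g$ has operator norm at most $\kappa|\sigma|/4$ in the defining representation, in $\mathbb V$ and in $\g^\C$. Suppose $g$ is reached from $1$ by a path of length $u=\int|\sigma|\,dt$. Then $g^{\pm1}$ has norm at most $e^{\kappa u/4}$ in these representations. Writing $\tau gH=g\,(g^{-1}\tau g)H$ and using Eq.~(\ref{gap}), we get for $H\in\cal U$ and $\tau\in\g$
\be
(\M_{gH}\tau,\tau)\ge\varphi'(u)\,|\tau|^2,\qquad \varphi(u)\equiv\frac{2m^2}{\kappa}\,(1-e^{-\kappa u}). \label{mass}
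\ee
Integration along the path $e^{ts}$, $0\le t\le1$, gives
\be
|\mu(e^sH)-\mu(H)|\ge\varphi(|s|)\qquad(s\in\g,\ H\in{\cal U}). \label{KN}
\ee
In particular, two zeros of $\mu$ in one complex orbit, one of which lies in $\cal U$, can be related only by a unitary element. Thus $\Gamma$ is also the stabilizer of $\Hv$ in $G^\C$.

Now take two vortices with the same $H_0$. After a unitary gauge transformation they are related by $e^s$, with $s(z,\bar z)\in\g$. Take the scalar product of Eq.~(\ref{var}) with $s$ and integrate along $e^{ts}$. As $\E=0$ at both ends,
\[ \tfrac12\Delta|s|^2=\int_0^1dt\,\big[\,|\D_is|^2+(\M s,s)\big]\ge0 . \]
For both vortices $\mu(H)\to0$ at infinity, so $s\to0$ by Eq.~(\ref{KN}). The maximum principle gives $s=0$, which proves uniqueness.

\subsection{Behavior at infinity}

We next show that the moduli matrix of any vortex is $V$-equivalent to an admissible one. The holomorphic slice theorem \cite{Sjamaar} provides a $\Gamma$-invariant complex submanifold $\Sigma\ni\Hv$ such that $G^\C\times_\Gamma\Sigma$ maps biholomorphically onto an open subset of $\mathbb V$. For large $r$ this subset contains $H$, and therefore $H_0$.

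On the cover of degree $l=|\Gamma|$ of the region of large $r$ we can then write $H_0=\gamma h$. The factors $\gamma\in G^\C$ and $h\in\Sigma$ are holomorphic, with monodromy in $\Gamma$. The boundary condition gives $h\to\Hv$, so $h$ is holomorphic at $w=0$.

The function $\gamma$ is the transition function of a $G^\C$-bundle on the sphere with an orbifold point of order $l$ at infinity. Every such bundle reduces to a maximal torus. This is the Birkhoff--Grothendieck theorem for $l=1$, and is proved in general in Ref.~\cite{MT}. It means that
\[ \gamma=V(z)\,z^\lambda\,\gamma_-(w), \]
with $V$ entire and $\gamma_-$ holomorphic at $w=0$. Removing $V$, we arrive at Eq.~(\ref{adm}).

Conversely, let $H_0$ be admissible. As $\M_{\Hv}$ is invertible, the implicit function theorem and the polar decomposition give a smooth $q(w)\in\exp\g$ near $w=0$ with
\[ \mu\big(q(w)h(w)\big)=0,\qquad q(0)h(0)\in G\Hv . \]
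By Eq.~(\ref{KN}) this positive element $q$ is unique. Single-valuedness of $H_0$ says that $h\to e^{-2\pi i\lambda}h$ as $\theta\to\theta+2\pi$. By uniqueness, $q$ is conjugated by the same element. Therefore
\[ S_0^{-1}=e^{i\theta\lambda}\,q(w)\,z^{-\lambda}=\big(e^{i\theta\lambda}qe^{-i\theta\lambda}\big)\,r^{-\lambda} \]
is single-valued. We extend it smoothly to the plane by cutting off the logarithms of its two positive factors.

Let $(A^0,H^0)$ be the configuration defined by $S_0$ and $H_0$. At large $r$ it is the unitary transform, by $e^{i\theta\lambda}$, of a configuration which is smooth in $w$ at $w=0$. Hence $A^0$, $\partial A^0$ and $H^0$ are bounded, and $\D H^0\in L^2$. For $r$ beyond some $r_0$ we have $H^0\in\cal U$ and $\mu(H^0)=0$. The error is thus
\be \E_0=O(|dw/dz|^2)=O(r^{-p}),\qquad p=2+2/l>2 . \ee
Below, $\chi$ is the characteristic function of the region $r\ge r_0$.

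\subsection{Reduction to an Abelian inequality}

Let $\cal G$ be the group of $G^\C$-valued functions with $g-1\in W^{2,2}(\mathbb R^2)$. It is a Banach Lie group, since $W^{2,2}$ is an algebra of continuous functions which vanish at infinity. For $g\in\cal G$, the transform of $(A^0,H^0)$ has $a=A-A^0\in W^{1,2}$ and $\E\in L^2$. Both $\E$ and the operator $L_g:W^{2,2}\to L^2$ of Eq.~(\ref{var}) depend smoothly on $g$.

This operator is invertible. Indeed, Eq.~(\ref{gap}) gives $(\M\sigma,\sigma)\ge c\chi|\sigma|^2$, where $c>0$ depends only on the sup norms of $g^{\pm1}$. Apply the Poincar\'e inequality $\int f^2\le C\int(|\nabla f|^2+\chi f^2)$ to $f=|\sigma|$, and use $|\nabla|\sigma||\le|\D\sigma|$. The result is
\be \int(L_g\sigma,\sigma)\ge c'\big(\|\sigma\|_2^2+\|\D\sigma\|_2^2\big). \label{coer}\ee
So $L_g$ is injective. The operator $L_1$ has bounded coefficients, and is invertible by the Lax--Milgram lemma and elliptic regularity. In $L_g-L_1$ the coefficient of $\partial\sigma$ is in $L^4$ and that of $\sigma$ is in $L^2$, so the difference is compact. Thus $L_g$ has index zero and is invertible.

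We may therefore solve, for small $t$, the ordinary differential equation in $\cal G$
\be
\dot g=\sigma g,\qquad \sigma=-L_g^{-1}\E_0,\qquad g|_{t=0}=1 . \label{flow}
\ee
By Eq.~(\ref{var}) the error along this path is exactly $(1-t)\E_0$. It remains to show that the path reaches $t=1$.

Put $u=\int_0^t|\sigma|\,dt'$. For each $t$ this is a continuous function on the plane which vanishes at infinity. Since $\D_i\D_i\sigma=\M\sigma+\E_0$, Kato's inequality $\Delta|\sigma|\ge(\D_i\D_i\sigma,\sigma)/|\sigma|$ and Eq.~(\ref{mass}) give
\[ \Delta\dot u\ge\chi\,\varphi'(u)\,\dot u-|\E_0| \]
in the sense of distributions. This can be integrated in $t$. For $t\le1$,
\be
\Delta u\ \ge\ \chi\,\frac{2m^2}{\kappa}\,(1-e^{-\kappa u})-|\E_0| . \label{abel}
\ee
The right-hand side has the form found in the Abelian vortex equation.

A barrier for Eq.~(\ref{abel}) can be written down. Choose $f=C(1+r^2)^{-p/2}\ge|\E_0|$ and set $b_0=p^{-1}\int_0^\infty f\,r\,dr$. Define a positive, continuous, radial function $b$ by
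\[ \Delta b=-f\quad(r<\rho),\qquad b=b_0\,(\rho/r)^p\quad(r\ge\rho). \]
The choice of $b_0$ ensures that $b'$ jumps downwards at $r=\rho$. For $r>\rho$ we have
\[ \Delta b+f\le\Big(\frac{p^2}{\rho^2}+\frac{C}{b_0\rho^p}\Big)\,b,\qquad \varphi(b)\ge\frac{\varphi(b_0)}{b_0}\,b, \]
the latter by concavity. So for large $\rho\ge r_0$ the inequality $\Delta b\le\chi\varphi(b)-f$ holds on the whole plane. On the set where $u>b$ the function $u-b$ is then subharmonic, and it vanishes at the boundary and at infinity. That set must be empty, and
\be u\le b\qquad\hbox{for as long as the path exists, }t\le1 . \label{bound}\ee

\subsection{Completing the solution}

All the bounds which follow are uniform in $t\le1$. By Eq.~(\ref{bound}), $g^{\pm1}$ and $H$ are bounded, and so is $F_{12}=\mu(H)-(1-t)\E_0$. Then Eq.~(\ref{coer}) bounds $\sigma$, $\D\sigma$ and $\D_i\D_i\sigma=\M\sigma+\E_0$ in $L^2$. Integration by parts gives, first for smooth fields and then by density,
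\[
\sum_{i,j}\|\D_i\D_j\sigma\|_2^2=\|\D_i\D_i\sigma\|_2^2+\|[F_{12},\sigma]\|_2^2-2\int\big(\D_2\sigma,\,i[F_{12},\D_1\sigma]\big).
\]
So $\D\D\sigma$ is bounded in $L^2$. The Sobolev inequalities for $|\D\sigma|$ and $|\sigma|$ then bound $\D\sigma$ in $L^4$ and $\sigma$ in $L^\infty$.

From $\dot a_i=-\epsilon_{ij}\D_j\sigma$ we see that $a$ is bounded in $L^2\cap L^4$. From
\[ \partial_k\dot a_i=-\epsilon_{ij}\big(\D_k\D_j\sigma-i[A^0_k+a_k,\D_j\sigma]\big) \]
it is then bounded in $W^{1,2}$. Converting covariant into ordinary derivatives now shows that $\sigma$ is bounded in $W^{2,2}$. By Gronwall's lemma $g^{\pm1}-1$ are bounded in $W^{2,2}$ and Lipschitz in $t$. The path thus has a limit in $\cal G$ at the end of any interval of existence, and can be continued up to $t=1$, where $\E=0$.

For $\Omega=g^\dagger g$ the equation $\E=0$ reads $\Delta\Omega={\cal N}(z,\bar z,\Omega,\partial\Omega)$, with $\cal N$ smooth and at most quadratic in $\partial\Omega$. Since $\partial\Omega$ lies locally in every $L^q$ with $q<\infty$, elliptic regularity makes $\Omega$ smooth. Replacing $g$ by $\Omega^{1/2}$, which is a unitary gauge transformation, we obtain a smooth solution with moduli matrix $H_0$.

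By Eq.~(\ref{bound}), $H-H^0$ and $F_{12}=\mu(H)$ are $O(r^{-p})$, so the boundary condition holds. Also $\D H\in L^2$, so the tension is finite. This completes the proof of (A).

\section{The moduli space for all windings}

We now turn to the models of Refs.~\cite{General,Konishi}. Let $G'\subset SU(N)$ be connected and semisimple. Thus $\C^N$ may be any faithful representation of any such group. Let $G=U(1)\cdot G'\subset U(N)$, and let $H$ be an $N\times N$ color-flavor matrix.

We allow any vacuum with $\det\Hv\ne0$. This includes the color-flavor locked vacuum and the generic points of the Higgs branch. Then $\Gamma$ is trivial and $l=1$. The substitution $H_0\to H_0\Hv^{-1}$ shows that the set of moduli matrices is the same in all these vacua, so we may put $\Hv={\bf 1}$ in describing it.

\subsection{The general moduli matrix}\label{gen}

Write $\lambda={\rm diag}(k_1,\dots,k_N)=\nu{\bf 1}+\lambda'$ with $\lambda'\in\g'$. The $U(1)$ winding is $\nu=k/n_0$, where $k$ is an integer and $n_0$ is the number of scalar matrices in $G'$. In Eq.~(\ref{adm}) no row of $h(0)$ vanishes, so $H_0$ can be entire only if all $k_i\ge0$. We define
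\be
\Lambda_\nu=\Big\{\lambda\ \hbox{in the Cartan subalgebra}:\ k_i\in\mathbb Z_{\ge0},\ \ \sum_ik_i=n\Big\},\qquad n\equiv N\nu .
\ee
The matrices $z^\lambda$ with $\lambda\in\Lambda_\nu$ are the special points of Ref.~\cite{SOUSp}. By (A), every vortex of winding $\nu$ is given by
\be
H_0=z^\lambda\big(U+Z_1z^{-1}+Z_2z^{-2}+\cdots\big),\qquad\lambda\in\Lambda_\nu,\quad U\in G'^\C, \label{normal}
\ee
where the $i$-th row of $Z_j$ vanishes for $j>k_i$. The $Z_j$ are otherwise arbitrary, although different choices may be $V$-equivalent.

To make contact with the usual description, let $I=(I_i)$ be a homogeneous basis of the $G'$-invariant polynomials in $H$, of degrees $n_i>0$. We go up to a degree high enough to generate all invariants and to include $\det H$. The flavor group acts linearly, $I(HK)=I(H)\cdot K$. The image $X$ of $I$ is an affine variety, and over its open subset $\det\ne0$ the map $I$ is a principal $G'^\C$-bundle.

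The matrix (\ref{normal}) obeys the constraint of Ref.~\cite{General},
\be I_i(H_0)=z^{\nu n_i}\big[I_i({\bf 1})+O(w)\big],\qquad w=1/z . \label{con}\ee
Conversely, given Eq.~(\ref{con}), lift the bracket through the principal bundle to some $h={\bf 1}+O(w)$. Then
\be H_0=\gamma h,\qquad\gamma z^{-\lambda}\in G'^\C, \label{fact}\ee
for any $\lambda\in\Lambda_\nu$, or indeed for any integral $\lambda$ of winding $\nu$. The Birkhoff factorization of $\gamma$ brings us back to Eq.~(\ref{normal}).

A $V$-transformation between two polynomial solutions of Eq.~(\ref{con}) is entire and rational, hence polynomial. It preserves the leading coefficients, so it lies in $G'^\C$. The moduli space is therefore
\[ \V_\nu=\{\hbox{polynomial solutions of Eq.~(\ref{con})}\}\,/\,G'^\C[z]. \]

As usual we give $\V_\nu$ the geometry of its moduli parameters. To be precise, let $\cal Q$ be the moduli space of $n$ vortices in the $U(N)$ theory, i.e.\ the Quot scheme of row modules ${\cal R}=\C[z]^NK(z)$ with $\det K$ monic of degree $n$. The map ${\cal R}\mapsto\det K$ is proper. Let $\cal X$ be the affine space of the subleading coefficients in Eq.~(\ref{con}).

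Send $H_0$ to its row module together with $x(z)=I(H_0)$. This identifies $\V_\nu$ with the closed subset of ${\cal Q}\times{\cal X}$ defined by
\be
x(z)\in X,\qquad x_{\det}=\det K,\qquad x\cdot K^{-1}\ \hbox{is a polynomial}. \label{closed}
\ee
For if these conditions hold, $x\cdot K^{-1}$ is a polynomial map to $G'^\C\backslash SL(N,\C)$. Algebraic $G'^\C$-bundles on the affine line are trivial \cite{RR}, so this map lifts to some $U(z)\in SL(N,\C[z])$, unique up to $G'^\C[z]$. Then $H_0=UK$. It also follows that the projection $\pi:\V_\nu\to\cal X$ is proper.

\subsection{Smoothness and dimension}

An index gives the true dimension only when there are no obstructions (compare Ref.~\cite{VX}). Here their absence follows from $k_i\ge0$.

We use the criterion that a scheme is smooth if all infinitesimal deformations extend. Let $R'\to R$ be a surjection of finite-dimensional local $\C$-algebras, whose kernel $\mathfrak i$ is annihilated by the maximal ideal. The lifts used in Sec.~\ref{gen} go through smooth maps, so they remain possible with coefficients in $R$. A solution of Eq.~(\ref{closed}) over $R$ is therefore a polynomial $H_0=\gamma h$ with
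\[ \gamma\in G'^\C\big(R((w))\big)\,z^\lambda,\qquad h\in{\bf 1}+w\,\Mat\,R[[w]], \]
and every polynomial of this form is a solution. We may assume that its reduction $\gamma_0h_0$ modulo the maximal ideal has the form (\ref{normal}). Then
\[ \gamma_0^{-1}=h_0\,\big(U+O(w)\big)^{-1}z^{-\lambda} \]
contains no positive power of $z$.

Extend $\gamma$ and $h$ arbitrarily to $R'$, which is possible because $G'^\C$ is smooth. The part $\beta$ of $\gamma h$ with negative powers of $z$ has coefficients in $\mathfrak i$. The replacement $h\to h-\gamma_0^{-1}\beta$ removes it and keeps $h={\bf 1}+O(w)$. So every deformation extends, and $\V_\nu$ is smooth.

We shall see that each component contains a special point, so it suffices to find the dimension at $z^\lambda$. A tangent vector there is a polynomial
\[ \delta H_0=\zeta z^\lambda+z^\lambda\eta,\qquad\zeta\in\g'^\C((w)),\quad\eta\in w\,\Mat\,\C[[w]], \]
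taken modulo $\g'^\C[z]z^\lambda$. It determines $\zeta$ modulo $\g'^\C[z]+z^\lambda w\g'^\C[[w]]z^{-\lambda}$. This quotient has dimension $\sum_\alpha\max(-\alpha(\lambda),0)$, the sum running over all roots. Every class occurs, since negative powers in $\zeta z^\lambda$ can be cancelled by $\eta$.

The vectors with trivial class are represented by polynomials $z^\lambda\eta$. These form a space of dimension $N\sum k_i$, in which a subspace of dimension $\sum_\alpha\max(\alpha(\lambda),0)$ lies in $\g'^\C[z]z^\lambda$. The two sums over roots are equal, and we find:

\medskip\noindent{\bf (B)} {\it $\V_\nu$ is nonempty exactly when $\Lambda_\nu$ is. It is then a smooth quasi-projective variety of complex dimension $N^2\nu$.}

\subsection{Topology}\label{top}

The compact fiber ${\cal C}_\nu=\pi^{-1}(0)$ consists of the local vortices of Ref.~\cite{General} with all centers at the origin. The next step is the contraction argument of Ref.~\cite{HKW}, which we recall.

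The dilation $H_0(z)\to t^\nu H_0(z/t)$, $t>0$, acts on the coordinates of $\cal X$ with positive weights. Take a positive definite, weighted homogeneous real polynomial on $\cal X$, and let $\varrho$ be its pullback to $\V_\nu$. The dilations retract $\V_\nu$ onto $\{\varrho\le\varepsilon\}$. As $\varrho$ is proper and semialgebraic, this set retracts in turn onto ${\cal C}_\nu$ for small $\varepsilon$. So the inclusion ${\cal C}_\nu\subset\V_\nu$ is a homotopy equivalence.

On ${\cal C}_\nu$ we can take $h={\bf 1}$ in Eq.~(\ref{fact}). Thus ${\cal C}_\nu$ is the set of points of winding $\nu$ in the affine Grassmannian
\[ {\rm Gr}=G^\C[z]\,\backslash\,G^\C[z,z^{-1}] \]
which are represented by polynomial matrices. We need three standard facts \cite{PS,Mitchell}. The space Gr is homotopy equivalent to the based loop group $\Omega G$. Every orbit of $G^\C[z]$ in Gr contains a point $z^\lambda$. These orbits are unions of the cells of a CW decomposition, which has one cell through each $z^\lambda$, of complex dimension
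\be d(\lambda)=\sum_{\alpha>0}|\alpha(\lambda)|-\#\{\alpha>0:\alpha(\lambda)<0\}. \label{d}\ee

Being polynomial is a closed condition, invariant under $G^\C[z]$ on both sides. Hence ${\cal C}_\nu$ is precisely the subcomplex formed by the cells with $\lambda\in\Lambda_\nu$. All cells have even real dimension, so each component of Gr has a single $0$-cell, which belongs to every nonempty subcomplex of that component.

Let $c_\nu$ be the least value of $d(\lambda)$ among the integral $\lambda$ of winding $\nu$ which are {\it not} in $\Lambda_\nu$. The winding-$\nu$ part of Gr is obtained from ${\cal C}_\nu$ by attaching cells of real dimension at least $2c_\nu$. We conclude:

\medskip\noindent{\bf (C)} {\it The components of $\V_\nu$ are simply connected, and correspond to the classes in $\pi_1(G)$ represented by $\Lambda_\nu$. The homology has no torsion, and
\be \sum_jb_j(\V_\nu)\,t^j=\sum_{\lambda\in\Lambda_\nu}t^{2d(\lambda)} . \label{P}\ee
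On each component, $\pi_j(\V_\nu)\cong\pi_{j+1}(G')$ for $1\le j\le2c_\nu-2$. The Betti numbers equal those of the winding-$\nu$ part of $\Omega G$ for $j<2c_\nu$, and differ from them at $j=2c_\nu$.}

\medskip
The Euler characteristic is therefore the number of special points. The range $c_\nu$ grows at least linearly with $\nu$. Indeed, outside $\Lambda_\nu$ some eigenvalue of $\lambda'$ is below $-\nu$, and the first term of Eq.~(\ref{d}) is a norm of $\lambda'$. So (C) is a vortex analogue of the Atiyah--Jones stability of instanton moduli \cite{AJ}.

Additional flavors do not change the topology. A vacuum of rank $N$ can be brought to $({\bf 1},0)$ by a complex flavor transformation. Each extra column $\tilde H_0$ is then a polynomial with $H_0^{-1}\tilde H_0=O(w)$, that is, an element of the $n$-dimensional cokernel of $H_0$. The moduli space is a vector bundle over $\V_\nu$, of total dimension $NN_{\rm F}\nu$.

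\subsection{Some models}

For $SO(N)$ and $USp(N)$ write $\lambda'=(m_1,\dots,m_M)$, with $M$ the rank. The $k_i$ are $\nu\pm m_a$, together with $\nu$ if $N$ is odd. Thus $\Lambda_\nu$ is the box $m_a\in\{-\nu,-\nu+1,\dots,\nu\}$.

To find $c_\nu$, note that the minimum of $d$ on a Weyl orbit is $\sum_{\alpha>0}\max(|\alpha(\lambda)|-1,0)$. Outside the box, say $|m_1|\ge\nu+1$. Each pair of roots $m_1\pm m_a$ then contributes at least $2\nu$. The root $2m_1$ of $USp(2M)$ contributes at least $2\nu+1$, and the root $m_1$ of $SO(2M+1)$ at least $\nu$. Equality holds, with no other contribution, for $m_1=\nu+1$ and the remaining $m_a$ equal to $0$ or $1/2$.

For $SU(N)$, if $k_1\le-1$ the roots $k_j-k_1$ contribute at least $\sum_{j>1}(k_j-k_1-1)\ge k+1$. This is attained for $k_1=-1$ with the other $k_j$ as nearly equal as possible.

The results for $k\ge1$ are collected in Table~\ref{cl}. At $k=1$, for $SO(2M)$ and $USp(2M)$, (C) reduces to Bott's relations \cite{Bott} between the homotopy groups of $G'/U(M)$ and of $G'$. As an example of Eq.~(\ref{P}), the $k=2$ moduli space for $USp(4)$ has Poincar\'e polynomial $1+t^2+t^4+2t^6+2t^8+t^{10}+t^{12}$.

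\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c}
$G'$&$\nu$&components&Euler number&$c_\nu$\\ \hline\hline
$SU(N)$&$k/N$&1&$\binom{N+k-1}{k}$&$k+1$\\
$USp(2M)$&$k/2$&1&$(k+1)^M$&$Mk+1$\\
$SO(2M)$, $M\ge2$&$k/2$&2&$(k+1)^M$&$(M-1)k$\\
$SO(2M+1)$&$k$&2&$(2k+1)^M$&$(2M-1)k$
\end{tabular}
\caption{The moduli spaces for the classical groups.}\label{cl}
\end{center}
\end{table}

For a general irreducible representation, expand the highest weight in simple roots as $\sum_i\ell_i\alpha_i$. Choose $\lambda$ in its Weyl orbit so that $a_i=-\alpha_i(\lambda)\ge0$. The $k_j$ differ by integers, and the smallest of them is $\nu-\sum\ell_ia_i$. So the Weyl orbits in $\Lambda_\nu$ are the solutions of
\be a_0+\sum_i\ell_ia_i=\nu,\qquad a_0,a_i\in\mathbb Z_{\ge0}. \label{dio}\ee

Table~\ref{ex} lists the lightest solutions for the exceptional groups. For $E_6$ and $E_7$, Eq.~(\ref{dio}) has no solution with $k=1$, while it has one for every $k\ge2$. By (A), {\it these theories have no BPS vortex of minimal winding}, although that topological sector exists. The values $\nu=1/3$ and $\nu=1/2$, listed as the minimal tensions in Ref.~\cite{General}, are not attained by BPS solutions. For $E_8$ the minimal vortex exists, but its only local form is $H_0=(z-z_0){\bf 1}$, which has no orientational moduli.

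\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
$G'$&$N$&$(\ell_i)$&$n_0$&least $k$&Euler no.&multiplet\\ \hline\hline
$G_2$&7&$(2,1)$&1&1&7&{\bf 7}\\
$F_4$&26&$(1,2,3,2)$&1&1&25&{\bf 26}\\
$E_6$&27&$\frac13(4,3,5,6,4,2)$&3&2&27&{\bf 27}\\
$E_7$&56&$\frac12(2,3,4,6,5,4,3)$&2&2&127&{\bf 133}\\
$E_8$&248&$(2,3,4,6,5,4,3,2)$&1&1&1&{\bf 1}
\end{tabular}
\caption{The lightest BPS vortices for the exceptional groups. The last column is explained in Sec.~\ref{dual}.}\label{ex}
\end{center}
\end{table}

\section{A K\"ahler quotient for $SO$ and $USp$ vortices}

For $U(N)$ the moduli space is the K\"ahler quotient of Hanany and Tong \cite{HT,Moduli}. A construction of this kind for the orthogonal and symplectic theories can be obtained from the classical residue pairing of a matrix polynomial.

Let $J=\epsilon J^T$ be the invariant tensor, with $\epsilon=+1$ for $SO(N)$ and $\epsilon=-1$ for $USp(N)$. The invariants are generated by $\det H_0$ and by
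\[ \Phi(z)=H_0^TJH_0=Jz^{2\nu}+O(z^{2\nu-1}),\qquad\Phi^T=\epsilon\Phi . \]
Since $\deg\det\Phi=2n=2\deg\det K$, the matrix $K^{-T}\Phi K^{-1}$ is polynomial if and only if its inverse is. In that case $\det\Phi=\det J\,(\det K)^2$, and for $\epsilon=-1$ also ${\rm Pf}\,\Phi={\rm Pf}\,J\,\det K$. So Eq.~(\ref{closed}) says that $\V_\nu$ is the set of pairs $({\cal R},\Phi)$ for which
\be K\,\Phi^{-1}K^T\quad\hbox{is a polynomial.} \label{sd}\ee

Expand $\Phi^{-1}=\sum_{j\ge0}Y_jz^{-j-1}$. Then
\be
Y_j=0\quad(j<2\nu-1),\qquad Y_{2\nu-1}=J^{-1},\qquad Y_j^T=\epsilon Y_j . \label{Y}
\ee
Inversion of power series shows that $Y_{2\nu},\dots,Y_{4\nu-1}$ can be used as free coordinates in place of the $2\nu$ lower coefficients of $\Phi$.

Consider the space of polynomial rows modulo $\C[z]^N\Phi$. It has dimension $2n$ and is spanned by the rows of degree less than $2\nu$. Define on it
\[ \langle y,y'\rangle=\hbox{coefficient of $z^{-1}$ in }\ y\,\Phi^{-1}y'^{\,T} . \]
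In the monomial basis, $\langle y,y'\rangle$ and $\langle zy,y'\rangle$ are given by the block Hankel matrices
\be B_0=(Y_{i+j}),\qquad B_1=(Y_{i+j+1}),\qquad 0\le i,j\le2\nu-1 . \ee
The matrix $B_0$ is invertible, by Eq.~(\ref{Y}).

Suppose Eq.~(\ref{sd}) holds. Then $\Phi=K^TQK$ with $Q$ polynomial, so $\cal R$ contains $\C[z]^N\Phi$. The quotient $W$ has dimension $n$, and both $B_0$ and $B_1$ vanish on it.

Conversely, let $W$ be an $n$-dimensional subspace on which both forms vanish. The first condition gives $W=W^\perp$, and the second then gives $zW\subset W$. The preimage $\cal R$ of $W$ is thus a point of $\cal Q$. For $y,y'\in\cal R$ we have $\langle z^jy,y'\rangle=0$ for all $j\ge0$, which is Eq.~(\ref{sd}).

The two constructions are algebraic and inverse to each other. Representing $W$ by the rows of a matrix $\psi$, we obtain:

\medskip\noindent{\bf (D)} {\it For $G'=SO(N)$ or $USp(N)$ and every winding, $\V_\nu$ is isomorphic, as a variety, to
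\be
\big\{(\psi,\,Y_{2\nu},\dots,Y_{4\nu-1}):\ \psi\psi^\dagger={\bf 1}_n,\ \ \psi B_0\psi^T=0,\ \ \psi B_1\psi^T=0\big\}\,\big/\,U(n).
\ee
Here $n=N\nu$, $\psi$ is an $n\times2n$ matrix, and the $Y_j=\epsilon Y_j^T$ are $N\times N$ matrices neutral under $U(n)$. The subvariety ${\cal C}_\nu$ is obtained by setting these $Y_j$ to zero.}

\medskip
The count of parameters is $n^2+n(N+\epsilon)-n(n+\epsilon)=N^2\nu$, in agreement with (B). For $SO(N)$ the two components are the two families of maximal isotropic subspaces.

As a check, take $USp(2)$ and $k=2$. On ${\cal C}_\nu$ the two constraints read $p_{14}=p_{23}$ and $p_{12}=0$ in the Pl\"ucker coordinates of $\psi$. They define the cone $p_{13}p_{24}=p_{14}^2$ in $\C P^3$. This is the space $W\C P^2_{(2,1,1)}$ known from the $U(2)$ theory \cite{Higher}.

\section{Why the special points form multiplets of the dual group}\label{dual}

It was observed in examples \cite{SOUSp,Konishi} that the special points arrange themselves into weight diagrams of the GNO dual group. This can now be derived in general, by combining Sec.~\ref{top} with the geometric Satake theorem \cite{MV}, whose role for 't~Hooft operators is explained in Ref.~\cite{KW}.

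The theorem concerns the closure of the $G^\C[z]$-orbit through $z^\lambda$, for $\lambda$ dominant. Its intersection cohomology is the irreducible representation of the dual group with highest weight $\lambda$. The closure consists of the orbits of those dominant weights which are obtained from $\lambda$ by subtracting positive coroots. We draw the following conclusions.

\begin{description}
\item[(i)] The irreducible components of ${\cal C}_\nu$ are labelled by the maximal dominant elements of $\Lambda_\nu$. Each carries one irreducible multiplet of the dual group, and the special points on it are exactly the weights of that multiplet.

\item[(ii)] The maximal elements are found by adding positive coroots inside the box. For $USp(2M)$ there is only $(\nu,\dots,\nu)$. For $SO(2M+1)$ there are $(\nu,\dots,\nu)$ and $(\nu,\dots,\nu,\nu-1)$. For $SO(2M)$ there are $k+1$ of them, $(\nu,\dots,\nu,m)$ with $m=-\nu,\dots,\nu$, distributed over the two connected components.

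\item[(iii)] Ordinary cohomology counts each weight once, so in general it does not form the multiplet. The $k=1$ vortex of $SO(7)$ has 27 special points, whereas its two components carry the ${\bf 14}'$ and the ${\bf 14}$ of $USp(6)$. The missing state is a second zero weight, which intersection cohomology supplies. The same happens for $F_4$ and $E_7$ in Table~\ref{ex}.

\item[(iv)] These are statements about classical solutions. We have not shown that the quantum theory selects intersection cohomology, and we do not claim that the quotient in (D) carries the physical metric. Nor does (A) cover vortices which approach a vacuum with a continuous unbroken gauge group. It would be interesting to know which non-BPS strings, if any, occupy the $k=1$ sectors of the $E_6$ and $E_7$ theories.
\end{description}

\end{document}
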